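\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{natbib}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\def\O{\mathcal{O}}
\def\R{\mathcal{R}}

\title{An $\O(n^{6/31+\varepsilon})$-Approximation for\\ Non-Preemptive Dial-a-Ride and Steiner $k$-Forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the non-preemptive dial-a-ride problem (DaRP), a capacitated vehicle must carry objects from their sources to their destinations along a shortest route, keeping each object on board until it is delivered.
For every fixed $\varepsilon>0$, we prove that the DaRP, the Steiner $k$-Forest (S$k$F), and the minimum-ratio S$k$F have polynomial-time algorithms with expected approximation ratio $\O(n^{6/31+\varepsilon})$ in general metrics on $n$ locations.
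Since $6/31<0.1936$, this improves the $\widetilde{\O}(n^{1/4})$ ratios of Zhao and Xiao by a polynomial factor.
The proof compares the information needed to describe an optimal request with and without access to the optimal solution.
We also construct random tree instances that satisfy the log-density criterion and have gap $n^{3/16-\varepsilon}$.
They suggest that the true exponent for the S$k$F is at least $0.1875$, above the exponent $3-2\sqrt2$ known for unit-edge stars.
\end{abstract}

\section{Introduction}
The dial-a-ride problem (DaRP) is a basic model of shared transportation.
A vehicle of capacity $k$ moves in a metric on $n$ locations, and each request asks it to take one object from a source to a destination.
In the \emph{non-preemptive} variant, an object cannot be set down on the way.
The main difficulty is to find many requests whose endpoints can be connected cheaply, which links the DaRP to the Steiner $k$-Forest (S$k$F).

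\subsection{Related Work}
\paragraph{DaRP.}
\citet{CR} gave an $\widetilde{\O}(\sqrt k)$-approximation, where $\widetilde{\O}$ hides powers of $\log n$.
\citet{GHNR} reduced the problem to the minimum-ratio S$k$F and obtained the ratio $\widetilde{\O}(\min\{\sqrt k,\sqrt n\})$ for both.
\citet{DKN} lowered the dependence on $n$ to about $n^{0.448}$ for unit edge costs, and \citet{Chl} reached $n^{0.3+\varepsilon}$ in general metrics.
The closest work to ours is that of \citet{ZX}.
They obtained the expected ratios $\O(n^{1/4}\log^{11}n)$ for the minimum-ratio S$k$F and $\O(n^{1/4}\log^{12}n)$ for the DaRP and the S$k$F.
Building on \citet{Man}, they also proved almost-polynomial hardness of the DaRP under the Exponential Time Hypothesis.

\paragraph{Dense subgraphs.}
On a unit-edge star, the S$k$F becomes the Smallest $k$-Edge Subgraph problem.
\citet{CDK} approximated it within $n^{3-2\sqrt2+\varepsilon}\approx n^{0.1716}$, using the caterpillar method of \citet{BCCFV}.
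The log-density framework of these papers predicts that this exponent is optimal for stars.

\subsection{Our Results}
\begin{enumerate}
\item For every fixed $\varepsilon>0$, the minimum-ratio S$k$F, the non-preemptive DaRP, and the S$k$F admit polynomial-time $\O(n^{6/31+\varepsilon})$-approximations (Theorem~\ref{thm:main}).
The algorithms are deterministic on hierarchically well-separated trees (HSTs), and the ratio holds in expectation in general metrics.
The proof uses compactness and gives no explicit bound on the degree of the running time.
\item We do not reach the exponent $3-2\sqrt2$, and we give evidence that it is unattainable.
Proposition~\ref{prop:barrier} describes a planted model for the S$k$F that has gap $n^{3/16-\varepsilon}$ and satisfies the log-density criterion.
The proposition is unconditional, but computational hardness of the model is only a conjecture.
\end{enumerate}

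Our analysis uses the coarse dimension of \citet{Hru}; see also \citet[Section~2]{BB}.
The successor and restriction in Section~\ref{sec:states} are the backbone and hair steps of \citet{BCCFV}.
Trees with a constant number of levels appear in \citet{Chl}.
Lemma~\ref{lem:N} extends the subsampling and neighborhood arguments of that paper and the block argument of \citet{ZX}.
The further gain comes from closing a candidate set under the clusters of a suitable level, and from filtering one candidate set by another.

\section{Preliminaries}
The input is a symmetric metric on $n$ locations, an integer $k$, and a multiset $\R$ of $m$ source--destination pairs, called \emph{requests}, with multiplicities in binary.
The DaRP asks for a cheapest closed route from a given depot that serves all requests non-preemptively and never carries more than $k$ objects.
The S$k$F asks for a cheapest forest connecting at least $k$ requests.
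The minimum-ratio S$k$F asks for a multiset $S\subseteq\R$ with $1\le|S|\le k$ and a tree spanning its endpoints, minimizing the cost per request of $S$.

An HST has vertex heights $h$, with the locations as leaves of height zero.
A parent $u$ and a child $v$ satisfy $h(u)\ge2h(v)$, and their edge costs $h(u)-h(v)$.
We write $x^+=\max\{x,0\}$.

\section{Rooted Selection and Layered Selection}
\begin{definition}[{\citealp{ZX}}]
A \emph{simple rooted selection instance} consists of an HST with root $r$, a set of distinct requests with at most $n$ sources and at most $n$ destinations, a target $Q$, and a budget $B\ge h(r)$.
Let $f(S)$ be the cost of the subtree spanning $r$ and the endpoints of $S$.
An $\alpha$-approximation returns $S$ with $1\le|S|\le Q$ and $f(S)/|S|\le\alpha B/Q$, provided that some set $\R^*$ of $Q$ requests has $f(\R^*)\le B$.
\end{definition}

We replace costs by numbers of clusters.
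A \emph{layered instance} of depth $L$ is a simple bipartite graph with edge set $E$ and at most $n$ vertices per side, where $n$ is given in unary.
Each side has nested partitions into \emph{clusters} on levels $0,\ldots,L$.
Level $0$ has one cluster, and level $L$ consists of singletons.

\begin{theorem}\label{thm:layered}
Fix $L$ and $\varepsilon>0$.
Some deterministic polynomial-time algorithm, given a layered instance, outputs a list of subsets of $E$ with the following property.
For every nonempty $E^*\subseteq E$, some listed set $F$ has $|F|\ge n^{-\varepsilon}|E^*|$ and meets at most $n^{6/31+\varepsilon}$ times as many clusters as $E^*$ on every level of each side.
\end{theorem}

\begin{lemma}\label{lem:rooted}
Theorem~\ref{thm:layered} gives a deterministic $\O(n^{6/31+\varepsilon})$-approximation for simple rooted selection, for every fixed $\varepsilon>0$.
\end{lemma}
\begin{proof}
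View the requests as a bipartite graph.
For $i<L$, let $B_i=Bn^{-i/L}$, and let $\pi_i(v)$ be the highest ancestor of $v$ of height at most $B_i$, or $v$ itself if $h(v)>B_i$.
Let $\pi_L$ be the identity.
The fibers of $\pi_i$ are the clusters of level $i$.
For $i<L$, the edge above any image of $\pi_i$ other than $r$ costs more than $B_i/2$ \citep[Lemma~8]{ZX}.
Hence $\R^*$ meets at most $3n^{i/L}$ clusters of level $i$ on each side, and this also holds for $i=L$.

The vertex $\pi_i(v)$ is within distance $B_{i-1}$ of $\pi_{i-1}(v)$, and $\pi_0(v)=r$.
The set $F$ given for $E^*=\R^*$ therefore has $f(F)=\O(Ln^{6/31+\varepsilon+1/L}B)$.
Truncate each listed set to at most $Q$ requests and return the one of smallest ratio.
This is an $\O(Ln^{6/31+2\varepsilon+1/L})$-approximation.
Take $L=\lceil1/\varepsilon\rceil$ and rescale $\varepsilon$.
\end{proof}

\section{The Algorithm for Layered Selection}
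Enumerate all deterministic algorithms with a polynomial clock.
As in the universal search of \citet{Lev}, let $\mathcal A_K$ run the first $K$ of them and list every output that is a subset of $E$.
If $n<K$, it lists all subsets of $E$.
For fixed $K$, this takes polynomial time.
We show that some $\mathcal A_K$ satisfies Theorem~\ref{thm:layered}.

Suppose otherwise, and for each $K$ fix an instance and a set $E^*$ on which $\mathcal A_K$ fails.
Then $n\to\infty$ with $K$.
Fix a rational $\lambda\in(0.16,1/6)$ with $1/(5+\lambda)<6/31+\varepsilon$, and put $N=n^{1/(5+\lambda)}$.
This section extracts inequalities from the failure of two explicit procedures.
Section~\ref{sec:analysis} shows that these inequalities are contradictory.

\subsection{Dimensions}
Fix a nonprincipal ultrafilter on the indices $K$, and take all limits along it.
A sequence of finite sets $S$ has \emph{dimension} $\dim S=\lim\log_N|S|$.
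A \emph{tuple} chooses a list of clusters in each instance, of a length independent of $K$.
We write $AB$ for concatenation.

A \emph{test} is a polynomial-time predicate of the instance and a list of clusters.
A \emph{starred test} may also read $E^*$.
A tuple \emph{passes} a test if it does so on a set of indices in the ultrafilter.
Define
\[
H(A|B)=\inf\{\dim\{a:\Phi(a,B)\}:\ \Phi\text{ is a test passed by }AB\},
\]
and define $H^*(A|B)$ in the same way with starred tests.
Write $A\equiv A'$ if the two tuples pass the same starred tests.
A test can count the solutions of another test and compare the count with $N^r$ for rational $r$.
Hence $H(A|B)$ and $H^*(A|B)$ depend only on the equivalence class of $AB$.
The following standard facts are proved in Section~\ref{sec:omitted}.

\begin{lemma}[*]\label{lem:dim}
\begin{enumerate}
\item[(a)] Both $H$ and $H^*$ are nonnegative, vanish when $A$ is computable from $B$ in polynomial time, do not increase under further conditioning, and obey the chain rule $H(AB|C)=H(A|BC)+H(B|C)$.
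\item[(b)] For all $A,B,C$, some $A'$ satisfies $A'B\equiv AB$ and $H^*(A'|BC)=H^*(A|B)$.
\item[(c)] Some edge $X_LY_L$ of $E^*$ satisfies $H^*(X_LY_L)=\dim E^*$.
\end{enumerate}
\end{lemma}

Thus $I^*(A;B|C)=H^*(A|C)-H^*(A|BC)$ obeys the usual rules for mutual information.
Define
\[
D(A|B)=H(A|B)-H^*(A|B),\qquad
\Delta(A|B)=H(A|B)-H^*(A)=D(A|B)-I^*(A;B).
\]
The function $D$ is nonnegative and obeys the chain rule, so it is monotone in $A$.
Fix the edge in (c), and let $X_i$ and $Y_j$ be the clusters containing its endpoints on levels $i$ and $j$.
Real exponents used by an algorithm below are replaced by nearby rational constants.

\subsection{Removing Levels of Small Degree}
Call $(i,j)$ \emph{solvable} if the following holds for every $\tau>0$ and every test $\Phi$ passed by $X_iY_j$.
Some polynomial-time algorithm outputs a set $F$ of cluster pairs passing $\Phi$, with $\dim F\ge H^*(X_iY_j)-\tau$, whose projections to levels $i'\le i$ and $j'\le j$ have dimensions at most $H^*(X_{i'})+1+\tau$ and $H^*(Y_{j'})+1+\tau$.

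The pair $(0,0)$ is solvable.
The pair $(L,L)$ is not: the set of clusters met by $E^*$ on left level $i$ has dimension at least $H^*(X_i)$, and similarly on the right, so some $\mathcal A_K$ would succeed on its instance.
Choose an unsolvable pair $(i_0,j_0)$ with $i_0+j_0$ minimum, and put $X=X_{i_0}$ and $Y=Y_{j_0}$.
From now on, only levels $i\le i_0$ and $j\le j_0$ are considered.

\begin{lemma}\label{lem:degree}
We have $H^*(Y|X)>1$ and $H^*(X|Y)>1$.
\end{lemma}
\begin{proof}
Otherwise, by symmetry, we may assume $H^*(Y|X)\le1$ and $i_0\ge1$; if $i_0=0$, exchange the sides.
Let $X'=X_{i_0-1}$, and take $r$ slightly below $H^*(X|X'Y)$.
Given $\Phi$, let $\Phi'$ accept a pair on levels $(i_0-1,j_0)$ if at least $N^r$ of its refinements pass $\Phi$.
Since $H\ge H^*$, the pair $X'Y$ passes $\Phi'$.
Solve $(i_0-1,j_0)$ for $\Phi'$, keep at most $\lceil N^{H^*(X'Y)}\rceil$ of the output pairs, and replace each by $\lceil N^r\rceil$ refinements passing $\Phi$.
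The result has dimension arbitrarily close to $H^*(XY)\le H^*(X)+1$, which also bounds its projection to level $i_0$.
Thus $(i_0,j_0)$ is solvable, a contradiction.
\end{proof}

The analysis uses the parameters
\[
p=I^*(X;Y),\qquad \Gamma=2+\lambda-p,\qquad \beta=p-1,\qquad t=\Gamma-1,
\]
so that $\beta+t=\lambda$.
Since $H(X),H(Y)\le5+\lambda$, Lemma~\ref{lem:degree} gives $D(X),D(Y)<\Gamma+2$.

\subsection{Union Candidates}
The second procedure takes a union of $N^u$ small sets of pairs and cuts it into affordable parts.

\begin{lemma}\label{lem:union}
Let $W$ be a tuple, and let $u\ge0$ satisfy $\Delta(XY|W)+u\le D(XY)$.
Put $M_X=\max_i\min\{D(X_i),\Delta(X_i|W)+u\}$, and define $M_Y$ likewise.
Then
\[
\Delta(XY|W)+u<(M_X-1)^++(M_Y-1)^+.
\]
\end{lemma}
\begin{proof}
Fix $\Phi$ and $\tau$.
Choose a set $\Omega\ni W$ defined by a test, of size at most $N^{H(W)+\tau}$.
For $v\in\Omega$, let $F_v$ consist of the pairs that pass $\Phi$ and pass nearly optimal tests for all of $H(X_i)$, $H(X_i|W)$, $H(Y_j)$, and $H(Y_j|W)$, with $v$ in place of $W$.
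Include the size bounds in these tests.
Then each $F_v$ meets at most $N^{H(X_i|W)+\tau}$ clusters of left level $i$, and all of them together meet at most $N^{H(X_i)+\tau}$.
The same holds on the right.

The pair $XY$ lies in at least $N^{H(W|XY)-\tau}$ sets $F_v$.
This property is a test, so the pairs having it form a set of dimension at least $H(XY)$.
A random $F_v$ contains each such pair with probability at least $N^{-J-2\tau}$, where $J=H(XY)-H(XY|W)\ge u$.
Hence some $\lceil N^u\rceil$ of these sets have a union of dimension at least $H(XY|W)+u-\O(\tau)$.
Greedy maximum coverage finds such a union $F$.
Its projection to left level $i$ has dimension at most $H^*(X_i)+M_X+\O(\tau)$.

Order the left endpoints of $F$ so that every cluster is an interval.
Scan them, ending a group as soon as it meets $\lceil N^{H^*(X_i)+1}\rceil$ clusters of some level $i$.
All but one of these clusters are met for the first time, so there are at most $N^{(M_X-1)^++\O(\tau)}$ groups.
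Group the right endpoints in the same way, and output the largest part of $F$ lying between two groups.
If the claimed inequality failed, this part would have dimension at least $H^*(XY)-\O(\tau)$, and $(i_0,j_0)$ would be solvable.
\end{proof}

\section{Approximation Analysis}\label{sec:analysis}
\subsection{States}\label{sec:states}
Every definition and lemma in this section also applies with the sides exchanged.

A \emph{left state} is a tuple $W$ with $I^*(W;Y|X)=0$.
Its \emph{deficit}, \emph{gap}, and \emph{reach} are
\[
w=I^*(W;X),\qquad G=D(X|W),\qquad \zeta(W)=w-1+(G-1)^+.
\]
Informally, guessing $W$ yields a candidate set that contains an $N^{-w}$ fraction of the optimal left vertices and is $N^G$ times larger than its optimal part.
The \emph{step} of $W$ has the parameters
\[
a=I^*(W;X|Y),\qquad b=I^*(W;Y),\qquad e=D(X|WY),\qquad \gamma=D(Y|WX).
\]
We call $b$ the \emph{residue}.
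These numbers are nonnegative, and
\[
a+b=w,\qquad b\le p,\qquad \gamma\le D(Y|X),\qquad \Delta(XY|W)=G+\gamma-w.
\]

By Lemma~\ref{lem:dim}(b), every tuple $W$ has a \emph{left copy}, meaning a left state $W'$ with $W'X\equiv WX$.
A left state is \emph{local} if it is a left copy of a tuple containing $Y$.
Local states have deficit at least $p$.
The \emph{left neighborhood} is a left copy of $Y$, and has deficit $p$ and gap $D(X|Y)$.
We derive new states from a left state $W$ in four ways.

\paragraph{Successor and restriction.}
The \emph{successor} is a right copy of $W$, with deficit $b$ and gap $G+\gamma-e$.
The \emph{restriction} is a left copy of $WY$.
It is local, with deficit $p+a$ and gap $e$.
We also note that a right copy of $WX$ is local, with deficit $p$ and gap $\gamma$.

\paragraph{Closure.}
The \emph{closure at level $i$} is a left state $W'$ with $W'X_i\equiv WX_i$ and $I^*(W';XY|X_i)=0$.
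Since $D(X|X_iW')\le D(X|X_i)$, its deficit and gap satisfy
\begin{equation}\label{eq:closure}
w'=I^*(W;X_i),\qquad D(X_i|W)\le G'\le G+\Gamma+2-D(X_i).
\end{equation}
Moreover, $\Delta(X_{i'}|W')=\Delta(X_{i'}|W)\le G$ for $i'\le i$, and $\Delta(X_{i'}|W')\le G'-w'$ for $i'\ge i$.

\paragraph{Filtering.}
Let $Z$ be a right state, whose parameters carry the subscript $Z$.

\begin{lemma}\label{lem:filter}
There is a right state, called $W$ \emph{filtered by} $Z$, with deficit at most $b+w_Z$ and gap at most $G+e_Z+b_Z$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:dim}(b), we may assume $I^*(Z;W|XY)=0$.
Then $I^*(W;YZ|X)=I^*(Z;XW|Y)=0$.
Take a right copy of $WZ$.
Its deficit is $b+I^*(Z;Y|W)\le b+w_Z$.
Its gap is at most $D(X|WZ)+D(Y|XWZ)\le G+I^*(Z;X|W)+D(Y|XZ)\le G+b_Z+e_Z$.
\end{proof}

\subsection{Inequalities for States}
\begin{lemma}\label{lem:N}
If $w\le1$, then $e<\max_i\Delta(X_i|W)+w-2\le G+w-2$.
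\end{lemma}
\begin{proof}
If $G+\gamma<w$, then $u=w-G-\gamma$ gives $M_X,M_Y\le1$ and contradicts Lemma~\ref{lem:union}.
Otherwise take $u=0$, so that $M_X\le\max_i\Delta(X_i|W)\le G$ and $M_Y\le G+\gamma-e$.
Each term on the right side of Lemma~\ref{lem:union} is at most $(G+\gamma-1)^+\le G+\gamma-w$.
Hence both terms are positive, and $G+\gamma-w<M_X+M_Y-2$ gives the claim.
\end{proof}

In particular, every reach is positive, and $G\le1$ implies $w>1$.
Applied to the empty tuple, the lemma gives $D(X|Y)<D(X)-2<\Gamma$.
So $D(X)>2$, neighborhoods have gap below $\Gamma$, and there is $\tau_0>0$ such that $\gamma\le\Gamma-\tau_0$ in every step.

\begin{lemma}\label{lem:C}
Every left level satisfies $D(X_i)<\Gamma+G$ or $I^*(W;X|X_i)<\zeta(W)$.
\end{lemma}
\begin{proof}
If the second inequality fails, the closure at level $i$ has $w'\le\min\{1,2-G\}$.
Lemma~\ref{lem:N} gives $\max\{G+w',G'\}>2$, so $G'>2$.
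Now use \eqref{eq:closure}.
\end{proof}

Call $(\sigma,\delta)$ \emph{admissible} for $W$ if $\sigma\ge0$, $0\le\delta\le1+\gamma$, $G-w+\delta\le1+\sigma$, and
\begin{equation}\label{eq:levels}
D(X_i)\le1+\sigma\quad\text{or}\quad\Delta(X_i|W)\le G-w+\delta\qquad\text{for every }i.
\end{equation}
Since $\Delta(X_i|W)\le G-w+I^*(W;X|X_i)$, condition \eqref{eq:levels} holds when $\delta\ge w$.
By Lemma~\ref{lem:C}, it also holds when $\delta\ge\zeta(W')$ and $\sigma\ge t+G'$, where $W'$ is $W$ or its restriction and $G'$ is the gap of $W'$.

\begin{lemma}\label{lem:U}
Let $(\sigma,\delta)$ be admissible for $W$.
\begin{enumerate}
\item[(a)] Some right level has $D(Y_j)>2-\delta+\gamma$ and $I^*(W;Y_j)<w-1+\sigma-e$.
\item[(b)] Let $Z$ be a local right state or the successor of $W$.
If $G_Z+\Gamma+\delta\le2+\gamma$, then $1-a+e-\sigma<\zeta(Z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $1+\sigma-\delta>D(X)$, lower $\sigma$ until equality holds.
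The pair stays admissible because $D(X)\ge\max\{2,G-w\}$.
Let $u=1+\sigma-\delta-G+w$.
Then $0\le u\le H(X)-H(X|W)\le H(XY)-H(XY|W)$, and $M_X\le1+\sigma$.
Lemma~\ref{lem:union} gives $(M_Y-1)^+>1-\delta+\gamma\ge0$.
Since $\Delta(Y_j|W)\le G+\gamma-e-I^*(W;Y_j)$, a level attaining $M_Y$ satisfies (a).

For this level, $I^*(W;Y|Y_j)>1-a+e-\sigma$.
We also have $I^*(Z;Y|Y_j)\ge I^*(W;Y|Y_j)$.
This is an equality for the successor, and for local $Z$ the number $I^*(X;Y|Y_j)$ lies between the two sides.
As $D(Y_j)>\Gamma+G_Z$, Lemma~\ref{lem:C} for $Z$ proves (b).
\end{proof}

The next three lemmas no longer mention the levels.

\begin{lemma}\label{lem:A}
Every state has $w+2(G+t)^+\ge2$.
\end{lemma}
\begin{proof}
Let $\sigma=(G+t)^+$ and $\delta=\zeta(W)$, and suppose $w<2-2\sigma$.
Since $(G-1)^+\le\sigma<1$, we have $\sigma+\delta<1$ and $G-w+\delta\le2\sigma<1+\sigma$.
So the pair is admissible, and Lemma~\ref{lem:U}(b) applies to the successor, whose reach is at most $b-1+\sigma$.
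It gives $1-a-\sigma<b-1+\sigma$, contrary to $w<2-2\sigma$.
\end{proof}

Put $\rho=\beta+2t^+$.
A step is \emph{long} if $a\ge1-\rho$, and \emph{short} otherwise.

\begin{lemma}\label{lem:short}
If the step of $W$ is short, then $G>1+t^+$.
If also $e\le1+t^+$, then
\begin{equation}\label{eq:short}
\min\{e,1\}<G-2+a-b+2\beta+t^+.
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $\mu=\min\{G,e\}$ is at most $1+t^+$.
Put $\delta=\beta+a+(\mu-1)^+<1-t^+$ and $\sigma=\max\{0,t+\mu,G-w+\delta-1\}$.
One of $W$ and its restriction has gap $\mu$, and both have deficit at most $p+a$.
Hence the pair is admissible.
Apply Lemma~\ref{lem:U}(b) to a right copy of $WX$, whose reach is at most $\beta+t^+$.
We obtain
\[
\sigma>1-a+e-\beta-t^+>e+t^+.
\]
Thus $\sigma=G-w+\delta-1=G-1+\beta-b+(\mu-1)^+$, and the first inequality gives \eqref{eq:short}.
If $G\le1+t^+$, then $\sigma>e+t^+$ gives $b<\beta$.
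In that case $w<1-2t^+$ and $G+w<2$, contrary to Lemma~\ref{lem:N}.
\end{proof}

\begin{lemma}\label{lem:double}
If $G+\Gamma\le1$, then some state has deficit at most $w-2$ and gap at most $G+2\Gamma+1$.
\end{lemma}
\begin{proof}
It suffices to find a state $W'$ and $\delta\in[0,1]$ such that $1<w'\le w-1$, $G'+\delta\le G+\Gamma+1$, and $W'$ satisfies \eqref{eq:levels} with $\sigma=0$.
Indeed, $(0,\delta)$ is then admissible for $W'$.
Closing its successor at the level from Lemma~\ref{lem:U}(a) gives deficit below $w'-1$ and gap below $G'+\Gamma+\delta$.

Let $i$ be the first left level with $D(X_i)>1$.
If $I^*(W;X|X_i)\ge1$, take the closure at level $i$ and $\delta=0$.
Here $w'>1$ by Lemma~\ref{lem:C}, and the other requirements follow from the properties of closures.

Otherwise $(0,1)$ is admissible for $W$.
Lemma~\ref{lem:U}(a) gives $j$ with $D(Y_j)>1+\gamma$ and $I^*(W;Y_j)<w-1$.
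Let $j'\le j$ be the first right level with $D(Y_{j'})>1$.
If $I^*(W;Y_{j'})\le w-2$, closing the successor at level $j'$ proves the lemma directly.
If not, let $W'$ be the closure of the successor at level $j$, and put $\delta=(D(Y_j|W)+1-G')^+$.
Then $\delta\le1$ and $G'+\delta\le G+\Gamma+1$ by \eqref{eq:closure}.
Lemma~\ref{lem:C} for the successor gives $w'>1$.
Finally, for $j'\le l\le j$,
\[
\Delta(Y_l|W')\le D(Y_j|W)-(w-2)<D(Y_j|W)+1-w'\le G'-w'+\delta,
\]
so \eqref{eq:levels} holds.
\end{proof}

\subsection{The Case $p\ge1$}
Here $t\le\lambda$.
If $p\ge2$, then $0<\Gamma\le\lambda$.
Lemma~\ref{lem:double} turns a neighborhood into a state with deficit at most $\lambda$ and gap at most $1+3\lambda$, contrary to Lemma~\ref{lem:N}.
Hence $p<2$.

Let $A=(1+\lambda+3t)/2$.
Applying Lemma~\ref{lem:A} to restrictions gives
\begin{equation}\label{eq:A}
\Gamma-e\le A+a/2\qquad\text{for every step with }a<1-\beta.
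\end{equation}
The step of the empty tuple shows that $A>0$, so $t>-7/18$.

If $t\le0$, put $\nu=9/7$ and $\xi=0$.
If $t>0$, put $\nu=7/4$ and $\xi=\nu(1-\rho)-\Gamma\ge3/4-9\lambda/2>0$.
Give a state the \emph{potential} $V=\nu w+G$, and give its step the value $\phi=\Gamma-e-\nu a$.
The restriction has potential $\nu p+\Gamma-\phi$, and the successor has potential at most $V+\phi-\tau_0$.

\begin{lemma}\label{lem:long}
Every long step has $\phi\le-\xi$.
\end{lemma}
\begin{proof}
This is immediate for $t>0$.
For $t\le0$, we have $a\ge1-\beta>5/6+t$, so $-\phi>(1+4t)/14+e$.
This settles the cases $t\ge-1/4$ and $e>-t$.
If $a\ge2(1-\beta)$, then $-\phi>(8+11t)/7>0$.

In the remaining case, apply Lemma~\ref{lem:double} to the restriction.
The resulting state has deficit at most $\beta+a-1<1-\beta$ and gap at most $e+3+2t$.
Its step has $a'\le\beta+a-1$ and, by Lemma~\ref{lem:N}, $e'<e+\beta+a+2t$.
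Substitution in \eqref{eq:A} gives $3a+2e>2-4\lambda-2t$.
Therefore $\nu a+e\ge\frac37(3a+2e)>(4-6t)/7>\Gamma$, since $t<-1/4$.
\end{proof}

Let $V^*$ be the infimum of the potential over the states of both sides.
Choose $W_0$ with potential at most $V^*+\tau$, where $0<\tau<\tau_0$ is sufficiently small.
Let $W_{r+1}$ be the successor of $W_r$, and index all parameters by $r$.
Then $\phi_0>0$, so the step of $W_0$ is short and $e_0<\Gamma$.

Put $h=\nu p+\Gamma-V^*-\xi$.
We claim that every step has $\phi\le h$.
For $t\le0$, this follows from the potential of the restriction.
For $t>0$ and $\phi\ge0$, the restriction has gap at most $\Gamma$, so its step is long by Lemma~\ref{lem:short}.
Its successor then has potential at most $\nu p+\Gamma-\phi-\xi$, which gives $\phi\le h$.
In particular $h\ge\phi_0>0$, which covers negative $\phi$.

Let $S_r=\Gamma+2-V(W_r)$ and $\kappa=2-\nu p+\xi-\tau$.
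Then $S_0\ge h+\kappa$ and $S_{r+1}\ge S_r-\phi_r$.
The inequality $e_r\le G_r+w_r-2$, which holds whenever $w_r\le1$, can be written as
\begin{equation}\label{eq:S}
S_r-\phi_r\le w_r-\nu w_{r+1}.
\end{equation}

\paragraph{The range $t\le0$.}
Inequality \eqref{eq:S} holds for $r=0$ even if $w_0>1$.
Indeed, then $w_1>\beta$, and \eqref{eq:short} implies $e_0\le G_0+w_0-2$.
With $s=h-\phi_0\ge0$, we get $a_0\ge\kappa+s+\frac27w_1$.
Also $\phi_0\le A-\frac{11}{14}a_0$ by \eqref{eq:A}.
Since $\kappa+\tau=\frac67A+\frac{2-12\lambda}{7}$, we have $0<A<\frac76\kappa$.
Together these inequalities give
\[
w_1+\tfrac{49}{11}\phi_0+\tfrac72s\le\tfrac{56}{33}\kappa.
\]
As $p\ge1+\lambda$, we have $\kappa<0.51$, so $w_2\le w_1<1$.
Now \eqref{eq:S} for $r=1,2$ gives $\kappa-\phi_0\le w_1-\frac97w_2$ and $\kappa-2\phi_0-s\le w_2$.
Hence
\[
\tfrac{16}{7}\kappa\le w_1+\tfrac{25}{7}\phi_0+\tfrac97s\le\tfrac{56}{33}\kappa,
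\]
a contradiction.

\paragraph{The range $0<t\le\lambda$.}
Here $\kappa=1-t-\frac72\lambda-\tau>\frac14$.
Put $\bar a=a_0+(e_0-1)^+\le1$.
We have
\begin{equation}\label{eq:bar}
\bar a\ge\kappa+\tfrac{11}4w_1-2\lambda+t,\qquad \phi_0+\tfrac54\bar a\le A.
\end{equation}
The first inequality follows from \eqref{eq:short} and $S_0-\phi_0\ge\kappa$.
The second is \eqref{eq:A} if $e_0\le1$; if $e_0>1$, its left side is at most $\frac54t\le A$.

In particular $w_1<1$, so \eqref{eq:S} gives
\begin{equation}\label{eq:two}
\phi_0+\phi_1\ge h+\kappa-w_1+\tfrac74w_2.
\end{equation}
Filter the restriction of $W_0$, whose step is long, by $W_1$.
The result has deficit at most $p+a_0-(1-\rho)+w_1$ and gap at most $e_0+e_1+w_2$.
Its potential is at least $V^*$, which means that $\phi_0+\phi_1\le h+\frac{11}4w_2$.
Comparison with \eqref{eq:two} gives $w_1+w_2\ge\kappa$, and hence $w_1\ge\kappa/2$.
Since $\phi_1\le h$, inequality \eqref{eq:two} also gives $\phi_0\ge\frac{11}4(\kappa-w_1)$.
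Substituting in \eqref{eq:bar}, we obtain
\[
1+\tfrac{11}{128}<4\kappa+\tfrac{11}{16}w_1\le\tfrac12+3\lambda+\tfrac t4<1+\tfrac1{24},
\]
a contradiction.

\subsection{The Case $p<1$}
Here $t>\lambda$.
Write the infimum of the reaches of local left states as $\lambda-\eta_X$, and that of local right states as $\lambda-\eta_Y$.
Neighborhoods have reach at most $\lambda$, so $0\le\eta_X,\eta_Y\le\lambda$.
For a left state $W$, a right copy of $WX$ has deficit $p<1$ and gap $\gamma$.
Hence $\gamma>1$, and its reach $\beta+\gamma-1$ shows that $\Gamma-\gamma\le\eta_Y$.

\begin{lemma}\label{lem:residue}
\begin{enumerate}
\item[(a)] The left neighborhood has residue at most $2\lambda-\eta_Y$.
\item[(b)] Let $W$ be a left state with gap at most $1$, and let $Z$ be a local right state with $\zeta(W)+G_Z+\eta_Y\le1$.
Then $W$ has residue below $\zeta(W)+\zeta(Z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
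For the neighborhood, Lemma~\ref{lem:N} gives $e<\lambda$, and the restriction shows that $(\sigma,\delta)=(t+e,\beta+a)$ is admissible.
Suppose $a<1-t-\zeta(Z)$ for a local right state $Z$.
Since $G_Z\le1+\zeta(Z)-\beta$, we have $G_Z+\Gamma+\delta<3<2+\gamma$.
Lemma~\ref{lem:U}(b) then gives $1-a-t<\zeta(Z)$, a contradiction.
So $b=p-a\le\lambda+\zeta(Z)$ for all such $Z$, proving (a).
For (b), apply Lemma~\ref{lem:U}(b) to the admissible pair $(0,w)$, where $w=1+\zeta(W)$.
\end{proof}

\paragraph{A lower bound on $p$.}
Suppose $p<2/3$.
The restrictions of the two neighborhoods have gap below $\lambda$ and reach at most $2p-1<1/3$.
Let $W$ be the left one.
Let $Z$ be any local right state with gap at most $1/3$ and reach at most $2p-1$.
By Lemma~\ref{lem:residue}(b), the successor of $W$ has deficit below $2p-1+\zeta(Z)\le4p-2$.
By Lemma~\ref{lem:N}, the restriction of this successor has gap below $2\lambda+3p-2<1/3$ and reach below $\zeta(Z)-(2-3p)$.
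It can therefore replace $Z$, and repetition gives a negative reach.
Thus $p\ge2/3$, and $t\le1/3+\lambda<1-3\lambda$.

\paragraph{Two steps from a neighborhood.}
By symmetry, assume $\eta_Y\ge\eta_X$.
Let $U$ and $U'$ be the successors of the left and right neighborhoods, so $U$ is a right state and $U'$ is a left state.
Their gaps are at most $2\Gamma$.
Denote their step parameters by $a,b,e$ and $a',b',e'$, and put
\[
x=2\lambda-\eta_Y-a,\qquad x'=2\lambda-\eta_X-a'.
\]
Lemma~\ref{lem:residue}(a) gives $x\ge b$ and $x'\ge b'$, and Lemma~\ref{lem:N} gives
\begin{equation}\label{eq:e1}
e\le2t+2\lambda-\eta_Y,\qquad e'\le2t+2\lambda-\eta_X.
\end{equation}
The restriction of the successor of $U$ has deficit at most $p+x$ and, by Lemma~\ref{lem:N}, gap at most $1+3t-e+x$.
Its reach is at least $\lambda-\eta_X$.
This and the same argument for $U'$ show that
\begin{equation}\label{eq:alt}
\bigl(x\ge t-\eta_X\ \text{ or }\ e\le2t+2x+\eta_X\bigr)
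\quad\text{and}\quad
\bigl(x'\ge t-\eta_Y\ \text{ or }\ e'\le2t+2x'+\eta_Y\bigr).
\end{equation}
Using \eqref{eq:e1} and $t>\lambda$ for the first alternatives, we get in all cases
\begin{equation}\label{eq:e2}
e\le2t+2x+\eta_X,\qquad e'\le2t+2x'+2\eta_Y-\eta_X.
\end{equation}

Let $R$ and $R'$ be the restrictions of $U$ and $U'$.
Since $\zeta(R)\ge\lambda-\eta_Y$, we have $x\le2\lambda-t$ or $e\ge1+t-2\lambda+x$.
In the latter case, \eqref{eq:e1} and \eqref{eq:e2} give
$1-t-2\lambda-\eta_X\le x\le4\lambda+t-1-\eta_Y$, contrary to $t<1-3\lambda$.
So $x\le2\lambda-t$, and in particular $t\le2\lambda$.
For $R'$, the latter case would give $x'\le4\lambda+t-1<0$.
Hence
\[
0\le x,x'\le2\lambda-t,\qquad e,e'\le6\lambda<1.
\]

\paragraph{Filtering twice.}
We have $\zeta(R)=3\lambda-t-\eta_Y-x$, and we claim that $\zeta(R)+e'+\eta_X\le6\lambda$.
If $\eta_Y\ge t-\lambda$, this follows from \eqref{eq:e1}.
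Otherwise $x'<\lambda<t-\eta_Y$, so \eqref{eq:alt} gives $e'\le4\lambda+\eta_Y$, and the sum is at most $7\lambda-t+\eta_X\le6\lambda$.
By Lemma~\ref{lem:residue}(b), with the sides exchanged, $R$ has residue below
\[
y:=\zeta(R)+\zeta(R')=6\lambda-2t-\eta_X-\eta_Y-x-x'.
\]

First filter $R$ by $U'$.
The result has deficit at most $y+2\lambda-\eta_X<1$ and gap at most $e+e'+x'$.
Lemma~\ref{lem:N} and \eqref{eq:e2} give $x+2x'+\eta_Y>2-8\lambda-2t$.
Consequently,
\begin{equation}\label{eq:first}
2x'+\eta_Y>2-10\lambda-t,\qquad y<10\lambda-1-t<\tfrac12.
\end{equation}

Now let $Z$ be the successor of $R$, which has deficit at most $y$ and gap at most $e+\Gamma$.
Its step is short because $1-\rho>1/2$, and $e_Z<1$ by Lemma~\ref{lem:N}.
Averaging that lemma with \eqref{eq:short} gives $e_Z+b_Z<e+\Gamma-2+y+\lambda-t/2$.
Filter $R$ by $Z$.
The result has deficit at most $2y<1$ and gap at most $e+e_Z+b_Z$.
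By Lemma~\ref{lem:N}, \eqref{eq:e2}, and \eqref{eq:first},
\[
4<2e+\Gamma+3y+\lambda-\tfrac t2
\le1+19\lambda-\tfrac32t+x-3x'-3\eta_Y
<36\lambda-2-t<4.
\]
This contradiction completes the proof of Theorem~\ref{thm:layered}.\qed

\section{Algorithms for the Non-Preemptive DaRP and Steiner $k$-Forest}
We use the following reductions.
They rely on the tree embedding of \citet{FRT}, the reduction to $\O(n^4)$ requests of \citet{GHNR}, and the Lagrangian framework of \citet{SS}.

\begin{lemma}[{\citealp[Lemmas~1, 2 and~11, Theorem~2, and the proof of Theorem~3]{ZX}}]\label{lem:ZX}
A deterministic polynomial-time $\alpha$-approximation for simple rooted selection gives polynomial-time $\alpha\log^{\O(1)}n$-approximations for the minimum-ratio S$k$F, the non-preemptive DaRP, and the S$k$F.
They are deterministic on HSTs, and the ratios hold in expectation in general metrics.
\end{lemma}

\begin{theorem}\label{thm:main}
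For every fixed $\varepsilon>0$, the minimum-ratio S$k$F, the non-preemptive DaRP, and the S$k$F have deterministic polynomial-time $\O(n^{6/31+\varepsilon})$-approximations on HSTs.
In general metrics, they have randomized polynomial-time algorithms with expected ratio $\O(n^{6/31+\varepsilon})$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:rooted} with $\varepsilon/2$, and then Lemma~\ref{lem:ZX}.
\end{proof}

\section{A Log-Density Barrier}
This section is independent of the upper bound.
Fix a small $\varepsilon>0$ with $1/(3\varepsilon)$ integral, and let $N$ be large, with all powers below integral.

\paragraph{The two models.}
The tree has a left and a right half below its root.
Each half is a regular tree with levels $s=\frac73,\frac73+\varepsilon,\ldots,\frac{14}3$ and $N^s$ nodes on level $s$.
The edge above such a node costs $N^{-\psi(s)}$, where $\psi(s)=\frac25(s+1)$.
Each half has $N^5$ \emph{hosts}, and each host owns $N^{1/3}$ terminals.
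In the \emph{null model}, every terminal is attached by an edge of cost $N^{-7/3}$ to an independent uniform node on the last level of its half.
Hosts of opposite halves are adjacent independently with probability $N^{-10/3}$.
The requests are all pairs of terminals with adjacent hosts.
Thus $n=\Theta(N^{16/3})$, and we set $k=\lfloor N^{10/3}/2\rfloor$.

The \emph{planted model} selects $N^2$ random hosts in each half and makes selected hosts adjacent with probability $N^{-4/3}$.
Their terminals are attached within a random regular subtree having $N^{\psi(s)}$ nodes on level $s$ of each half.

A \emph{pattern} prescribes a fixed number of hosts and terminals, some adjacencies, and which terminals share their ancestor on each level.
We require every terminal to share its first-level ancestor with another terminal, since any other terminal prescribes no coincidence.
The log-density criterion asks that every pattern expected in the planted part also be expected in the null model.

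\begin{proposition}\label{prop:barrier}
\begin{enumerate}
\item[(a)] With high probability, the S$k$F optimum is $\O(1/\varepsilon)$ in the planted model and at least $N^{1-2\varepsilon}=\Omega(n^{3/16-\varepsilon})$ in the null model.
\item[(b)] If a pattern has $\Theta(N^{d^*})$ expected copies in the planted part and $\Theta(N^d)$ in the null model, then $d^*\le\frac25d$.
\end{enumerate}
\end{proposition}
\begin{proof}
The planted part has $(1+o(1))N^{10/3}$ requests with high probability and costs $\O(1)$ per level.

Suppose a forest of cost $N^f$, where $f=1-2\varepsilon$, connects $k$ requests of the null model.
It uses at most $N^{\psi(s)+f}$ nodes on level $s$.
We ignore factors polylogarithmic in $N$.
By bucketing, we may assume that the requests use $N^x$ left hosts with $N^r$ terminals each and $N^y$ right hosts with $N^{r'}$ terminals each, where $x\le y$.
Both $x+r$ and $y+r'$ are at most $\frac73+f$.

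We use two consequences of the Chernoff bound and a union bound.
First, any such sets of hosts span at most $N^{\max\{y,\,x+y-10/3\}}$ adjacencies.
Second, for any $N^x$ hosts and any $N^{\psi(s)+f}$ nodes on level $s$, the number of terminals of these hosts below these nodes has exponent at most
\begin{equation}\label{eq:chernoff}
\max\{x,\ \psi(s)+f,\ x+\tfrac13+\psi(s)+f-s\}.
\end{equation}
Hosts have $\O(N^{5/3})$ neighbors, and attachments are independent of adjacencies.
So \eqref{eq:chernoff} also bounds the terminals of their neighbors, with $2$ in place of $\frac13$.

Since $2(\frac73+f)-\frac{10}3<\frac{10}3$, the first bound forces $y+r'+r\ge\frac{10}3$.
In particular $2\varepsilon\le r\le\frac13$.
Apply \eqref{eq:chernoff} to the left terminals on the first level $s\ge\frac{26}9-\frac53r$.
Its first and third terms are smaller than $x+r$, so $x+r\le\psi(s)+f$ and $x\le\frac{23}9-\frac53r$.
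Next apply it to the right terminals on the first level $s\ge\frac{41}9-\frac53r\ge x+2$.
The middle term is now the largest, so
\[
y+r'+r\le\psi(s)+f+r\le\tfrac{20}9+\tfrac r3+\varepsilon+f<\tfrac{10}3.
\]
This contradiction proves (a).

For (b), let the pattern have $v$ hosts, $q$ adjacencies, $\ell$ terminals, and $c_s$ distinct ancestors on level $s$.
With $c=c_{7/3}$ and $\Sigma=\varepsilon\sum_{s>7/3}(\ell-c_s)$,
\[
d=5v-\tfrac{10}3q+\tfrac\ell3-\tfrac73(\ell-c)-\Sigma,\qquad
d^*=2v-\tfrac43q+\tfrac\ell3-\tfrac43(\ell-c)-\tfrac25\Sigma.
\]
Hence $d^*-\frac25d=(2c-\ell)/5\le0$.
\end{proof}

If no polynomial-time algorithm distinguishes the two models, then the best exponent for the S$k$F lies between $3/16$ and $6/31$, which differ by $3/496$.
We do not know its exact value.

\section{Omitted Proofs}\label{sec:omitted}
\subsection{Proof of Lemma~\ref{lem:dim}}
\begin{proof}
In (a), only the chain rule needs proof, and the argument is the same for $H$ and $H^*$.
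Take nearly optimal tests for $H(B|C)$ and $H(A|BC)$, and let the second also check that its set of solutions has size at most $N^r$, for a rational $r$ slightly above $H(A|BC)$.
Their conjunction shows that $H(AB|C)\le H(B|C)+H(A|BC)$.

Conversely, let $ABC$ pass a test $\Phi$ whose solutions $(a,b)$, for the given $C$, form a set of dimension $d$.
Fix a rational $r<H(A|BC)$.
The property of $b$ that $\Phi(a,b,C)$ holds for at least $N^r$ values $a$ is a test passed by $BC$.
The values $b$ having it form a set of dimension at most $d-r$.
Thus $H(B|C)+r\le d$, which gives the reverse inequality.

For (b), enumerate the starred tests passed by $AB$.
Let $P_l$ be the set of all $a$ such that $aB$ passes the first $l$ of them, so $\dim P_l\ge H^*(A|B)$.
Also enumerate the sets $Q_1,Q_2,\ldots$ that are defined by starred tests with parameter $BC$ and have dimension below $H^*(A|B)$.
For each $l$, the set $P_l\setminus(Q_1\cup\cdots\cup Q_l)$ is nonempty on a set of indices in the ultrafilter.
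In instance $K$, choose $A'$ from this set for the largest $l\le K$ for which it is nonempty, and arbitrarily if there is none.
Tests are closed under negation, so $A'B\equiv AB$.
Since $A'$ avoids every $Q_l$, we also have $H^*(A'|BC)=H^*(A|B)$.

The same construction, with $P_l=E^*$ and with $\dim E^*$ in place of $H^*(A|B)$, proves (c).
\end{proof}

\begin{thebibliography}{99}
\bibitem[Bays and Breuillard(2021)]{BB}
Bays, M. and Breuillard, E. (2021). Projective geometries arising from Elekes--Szab\'o problems. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 54. arXiv:1806.03422.

\bibitem[Bhaskara et~al.(2010)]{BCCFV}
Bhaskara, A., Charikar, M., Chlamt\'a\v{c}, E., Feige, U., and Vijayaraghavan, A. (2010). Detecting high log-densities: an $O(n^{1/4})$ approximation for densest $k$-subgraph. In \emph{STOC}.

\bibitem[Charikar and Raghavachari(1998)]{CR}
Charikar, M. and Raghavachari, B. (1998). The finite capacity dial-a-ride problem. In \emph{FOCS}.

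\bibitem[Chlamt\'a\v{c}(2026)]{Chl}
Chlamt\'a\v{c}, E. (2026). An $n^{0.3+\varepsilon}$-approximation for Steiner $k$-forest. arXiv:2610.09932.

\bibitem[Chlamt\'a\v{c} et~al.(2012)]{CDK}
Chlamt\'a\v{c}, E., Dinitz, M., and Krauthgamer, R. (2012). Everywhere-sparse spanners via dense subgraphs. In \emph{FOCS}.

\bibitem[Dinitz et~al.(2017)]{DKN}
Dinitz, M., Kortsarz, G., and Nutov, Z. (2017). Improved approximation algorithm for Steiner $k$-forest with nearly uniform weights. \emph{ACM Trans. Algorithms}, 13(3).

\bibitem[Fakcharoenphol et~al.(2004)]{FRT}
Fakcharoenphol, J., Rao, S., and Talwar, K. (2004). A tight bound on approximating arbitrary metrics by tree metrics. \emph{J. Comput. Syst. Sci.}, 69(3).

\bibitem[Gupta et~al.(2010)]{GHNR}
Gupta, A., Hajiaghayi, M., Nagarajan, V., and Ravi, R. (2010). Dial a ride from $k$-forest. \emph{ACM Trans. Algorithms}, 6(2).

\bibitem[Hrushovski(2013)]{Hru}
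Hrushovski, E. (2013). On pseudo-finite dimensions. \emph{Notre Dame J. Formal Logic}, 54(3--4).

\bibitem[Levin(1973)]{Lev}
Levin, L.~A. (1973). Universal sequential search problems. \emph{Problems Inform. Transmission}, 9(3).

\bibitem[Manurangsi(2017)]{Man}
Manurangsi, P. (2017). Almost-polynomial ratio ETH-hardness of approximating densest $k$-subgraph. In \emph{STOC}.

\bibitem[Segev and Segev(2010)]{SS}
Segev, D. and Segev, G. (2010). Approximate $k$-Steiner forests via the Lagrangian relaxation technique with internal preprocessing. \emph{Algorithmica}, 56(4).

\bibitem[Zhao and Xiao(2026)]{ZX}
Zhao, J. and Xiao, M. (2026). Approximation and inapproximability of non-preemptive dial-a-ride. arXiv:2610.30021.
\end{thebibliography}
\end{document}
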